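\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Existence of ion trap nonlinear coherent states at the singular values of the Lamb-Dicke parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fock coefficients of the $k$-boson nonlinear coherent states of a trapped ion are products of ratios of Laguerre polynomials, evaluated at the squared Lamb-Dicke parameter $\eta^2$. The denominators oscillate with the degree, and no ratio test decides whether the states can be normalized. We settle this question for all $k$ and all algebraic $\eta^2$, provided the two laser amplitudes differ in modulus. This covers every singular value of $\eta$ and every rational one. A solution which does not terminate is normalizable if the carrier is weaker than the sideband, and is not if the carrier is stronger. The main tool is a subexponential lower bound for Laguerre polynomials of large degree at a fixed algebraic point.
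\end{abstract}

\end{frontmatter}

\section{Introduction}

Nonlinear coherent states (NLCS) are the eigenstates of deformed annihilation operators. They owe much of their role in quantum optics to the fact that a trapped ion, driven on its carrier and on a red sideband, has dark states of this kind \cite{MATOS}. The same interference mechanism is now studied as a way of stabilizing bosonic codes \cite{ROJKOV}.

For the ion, the deformation function is a ratio of Laguerre polynomials in the squared Lamb-Dicke parameter $\eta^2$. The eigenvalue equation is easily solved formally, but its solution is a state only if it is square summable. For single-boson NLCS with eigenvalue $\xi$, Man'ko et al.\ \cite{MANKO} obtained the disc of convergence $|\xi|<1/\eta$ from an asymptotic expression of the Fock weights. They explicitly excluded the singular values of $\eta$, at which one of the polynomials vanishes. Raffa, Rasetti and Genovese \cite{RRG} described the states at precisely those values. They argued from the ratio test that, at a pole, the norm diverges if $\alpha=(\pi/8\eta)^2$ is rational and converges if $\alpha$ is sufficiently irrational. The convergence criterion of \cite{ROJKOV} is also a ratio test. However, the ratio in question has no limit, and a single very small denominator can outweigh all the preceding factors. To our knowledge, convergence has not been proved at any pole.

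Here we determine the radius of convergence for every algebraic $\eta^2$, hence at every singular value, and for every sideband order $k$. The radius is $\eta^{-k}$, which for $k=1$ is the value proposed in \cite{MANKO} for regular $\eta$. We find the same radius when $\alpha$ is rational. Some arithmetic hypothesis is necessary, since every interval contains values of $\eta$ for which the single-boson radius is zero. The proof rests on a lower bound for Laguerre polynomials which appears to be new, and which is obtained by making Siegel's transcendence method \cite{SIEGEL,SHID} uniform in the degree.

Section 2 recalls the model, and Section 3 states the main result. Section 4 contains the estimates on the small denominators and the proof. In Section 5 the result is applied to the zeros and poles considered in \cite{RRG}.

\section{The physical system}

We use the model of \cite{MATOS,RRG}. A two-level ion with states $|g\rangle$, $|e\rangle$ moves in a harmonic trap, whose annihilation and number operators are $a$ and $\hat n$. One laser, of amplitude $E_0\neq0$, is resonant with the electronic transition. A second one, of amplitude $E_1\ne0$, is tuned to the $k$-th red sideband. Put $x=\eta^2>0$ and, for integer $s\ge0$,
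\begin{equation}
w_n^{(s)}=e^{-x/2}\eta^s\sqrt{\frac{n!}{(n+s)!}}\;L_n^{(s)}(x)\;,
\end{equation}
so that $\langle n|e^{i\eta(a+a^\dagger)}|n+s\rangle=i^sw_n^{(s)}$. In the interaction picture and in the rotating wave approximation, the Hamiltonian is proportional to $F\,|e\rangle\langle g|+\mathrm{H.c.}$, with the bounded operator
\begin{equation}
F=\sum_{n=0}^\infty\left(E_0\,w_n^{(0)}|n\rangle\langle n|+i^kE_1\,w_n^{(k)}|n\rangle\langle n+k|\right).
\end{equation}
The dark states are the vectors $|g\rangle\otimes|\psi\rangle$ with $F|\psi\rangle=0$.

\section{The $k$-boson NLCS}

For $|\psi\rangle=\sum_nc_n|n\rangle$ the dark state condition reads
\begin{equation}
w_n^{(k)}c_{n+k}=\zeta\,w_n^{(0)}c_n\quad(n\ge0)\;,\qquad \zeta=-(-i)^kE_0/E_1\;.\label{REC}
\end{equation}
When no $w_n^{(0)}$ vanishes, this is the eigenvalue equation $A|\psi\rangle=\xi|\psi\rangle$, where
\begin{equation}
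A=f(\hat n)a^k\;,\qquad f(n)=\frac{n!}{(n+k)!}\,\frac{L_n^{(k)}(x)}{L_n^{(0)}(x)}\;,\qquad \xi=\frac{\zeta}{\eta^k}\;.
\end{equation}

Call the level $n$ a \emph{zero} if $w_n^{(0)}=0$ and a \emph{pole} if $w_n^{(k)}=0$. Cut each residue class modulo $k$ just after each of its poles, and call the pieces \emph{blocks}. The $n$-th equation (\ref{REC}) involves only the block containing $n$, so the blocks decouple. In a block starting at level $\mu$,
\begin{equation}
c_{\mu+jk}=c_\mu\,\zeta^j\prod_{l=0}^{j-1}\frac{w^{(0)}_{\mu+lk}}{w^{(k)}_{\mu+lk}}\;.\label{PROD}
\end{equation}
If the block ends at a pole $p$, there is the additional condition $w_p^{(0)}c_p=0$. Three cases therefore occur:
\begin{enumerate}
\item a block containing a zero carries exactly one state, which terminates at its first zero;
\item a finite block without zeros carries no state;
\item an infinite block without zeros, which we call \emph{open}, carries one formal solution, whose norm may be finite or infinite.
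\end{enumerate}
Our main result decides the third case.

\begin{theorem}\label{MAIN}
Let $k\ge1$, and assume one of the following:
\begin{itemize}
\item[(a)] $x=\eta^2$ is algebraic of degree $d$, in which case put $\delta=(3d+2)^{-2}$;
\item[(b)] $\alpha=\pi^2/(64x)$ is rational, in which case put $\delta=1/2$.
\end{itemize}
Then there are only finitely many zeros and poles, and on every open block
\begin{equation}
\log\left|\frac{c_n}{c_\mu}\right|=\frac{n-\mu}{k}\,\log\left|\frac{E_0}{E_1}\right|+O\!\left(n^{1-\delta}\log n\right).\label{LAW}
\end{equation}
The solution on an open block is thus normalizable if $|E_0|<|E_1|$, that is $|\xi|<\eta^{-k}$, and is not normalizable if $|E_0|>|E_1|$.
\end{theorem}

Let $b_0$ be the number of blocks containing a zero and $b_\infty$ the number of open blocks. The theorem shows that the dark space has dimension $b_0+b_\infty$ for $|E_0|<|E_1|$ and $b_0$ for $|E_0|>|E_1|$. Since Laguerre polynomials have rational coefficients, hypothesis (a) holds whenever there is a zero or a pole.

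\section{The small denominators}

In this section $x$, $s$ and $k$ are fixed, and constants may depend on them. We first recall the oscillation of $w_n^{(s)}$. We then bound the size of the exceptionally small values, show that they are rare, and sum the remaining ones.

\subsection{The oscillating behaviour}

Put $\kappa=n+(s+1)/2$ and $\chi=2\sqrt{\kappa x}-(2s+1)\pi/4$. By Theorem 1 of \cite{DHM}, for every integer $J\ge0$,
\begin{equation*}
L_n^{(s)}(x)=\frac{(n+s)!\,e^{x/2}}{n!\,\sqrt\pi\,(\kappa x)^{s/2+1/4}}\left[\sum_{j=0}^J\left(\frac{B_{2j}\cos\chi}{n^j}+\frac{B_{2j+1}\sin\chi}{n^{j+1/2}}\right)+O(n^{-J-1})\right].
\end{equation*}
The real coefficients $B_j$ do not depend on $n$, with $B_0=1$ and $B_1=(4x^2-12s^2+3)/(48\eta)$. Define
\begin{equation*}
v_n=v_n^{(s)}=\sqrt{\pi\eta}\,(n+1)^{1/4}w_n^{(s)}\;,\qquad \phi(t)=2\eta\sqrt t-(2s+1)\frac\pi4\;.
\end{equation*}
Combine the sine and cosine terms into a single cosine. Both the resulting phase shift and $\sqrt\kappa$ expand in odd powers of $\sqrt n$, so that
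\begin{equation}
v_n=\left(1+O(n^{-1})\right)\cos\Big(\phi(n)+\sum_{j=0}^J\theta_jn^{-j-1/2}\Big)+O(n^{-J-1})\;.\label{PHASE}
\end{equation}
Here the $\theta_j$ do not depend on $J$, and $\theta_0=(s+1)\eta/2-B_1$. In particular,
\begin{equation}
v_n=\cos\phi(n)+O(n^{-1/2})\;.\label{FEJER}
\end{equation}

\subsection{A lower bound for Laguerre polynomials}

No asymptotic expansion bounds $|v_n|$ from below near the zeros of the cosine. For algebraic $x$ one can use the integrality of the coefficients of $n!L_n^{(s)}$. Liouville's inequality then bounds a nonzero value from below by $\exp[-(d+o(1))\,n\log n]$, which is too weak to give any positive radius of convergence. The next result replaces it.

\begin{theorem}\label{LOWER}
Let $x>0$ be algebraic of degree $d$, let $s\ge0$ be an integer, and put $\delta=(3d+2)^{-2}$. For all sufficiently large $n$,
\begin{equation}
\left|L_n^{(s)}(x)\right|\ge\exp\left[-(3d+1)\,n^{1-\delta}\log n\right].
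\end{equation}
\end{theorem}

The auxiliary function and the determinant below follow the scheme of Siegel and Shidlovskii \cite{SIEGEL,SHID}, with vanishing counted at two points as in \cite{BB}. The usual quantitative results of that theory concern fixed functions (see \cite{AF,FR} for recent ones). Here the function and its differential equation vary with $n$. Uniformity is achieved by keeping the degree of the auxiliary polynomial slightly below $n$.

\begin{proof}
Set
\begin{equation*}
h=3d+2\,,\quad D=\lfloor n^{1-\delta}\rfloor\,,\quad T=hD\,,\quad W=n^D\,,\quad M=2(n+s)\,,\quad \varrho=D^2/M\,.
\end{equation*}
Thus $\delta=h^{-2}$ and $\varrho=n^{1-2\delta+o(1)}$, and every factor $e^{O(D)}$ is $W^{o(1)}$. Let
\begin{equation*}
y(t)=L_n^{(s)}(t)=\sum_{j=0}^n(-1)^j\binom{n+s}{s+j}\frac{t^j}{j!}\;,\qquad z(t)=ty'(t)\;.
\end{equation*}
With $\vartheta=t\,\mathrm d/\mathrm dt$, Laguerre's equation says that $(y,z)$ solves the system
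\begin{equation}
\vartheta Y=Z\;,\qquad \vartheta Z=(t-s)Z-ntY\;.\label{SYS}
\end{equation}

\emph{Step 1: the auxiliary function.} From $\binom{n+s}{s+j}\le(n+s)^{s+j}/j!$ and $j\le2^j$ we get
\begin{equation}
|y(t)|,\ |z(t)|\le M^s\sum_{j\ge0}\frac{(M|t|)^j}{j!^2}\le M^se^{2\sqrt{M|t|}}\;.\label{GROWTH}
\end{equation}
The functions $\varphi_r=y^rz^{h-r}$, $0\le r\le h$, are therefore bounded by $M^{sh}e^{2T}$ on $|t|=\varrho$. Their derivatives at $0$ are integers, by Leibniz's rule. Since $T/\varrho=hM/D>1$, Cauchy's inequality gives, for $j\le T$,
\begin{equation*}
|\varphi_r^{(j)}(0)|\le M^{sh}e^{2T}(T/\varrho)^T=W^{1/h+o(1)}\;.
\end{equation*}
We look for integers $p_{rl}$, not all zero, such that
\begin{equation*}
\Phi(t,Y,Z)=\sum_{r=0}^h\sum_{l=0}^{D-1}p_{rl}\,\frac{D!}{l!}\,t^lY^rZ^{h-r}
\end{equation*}
makes $R(t)=\Phi(t,y(t),z(t))$ vanish to order at least $T$ at $0$. The conditions are
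\begin{equation*}
\sum_{r=0}^h\ \sum_{l\le\min(j,D-1)}p_{rl}\binom jl\varphi_r^{(j-l)}(0)=0\;,\qquad 0\le j<T\;.
\end{equation*}
These are $T$ equations in $U=(h+1)D$ unknowns, with integer coefficients bounded by $B=W^{1/h+o(1)}$. Siegel's lemma \cite[Lemma 2.9.1]{BG} provides a nonzero solution with
\begin{equation*}
|p_{rl}|\le(UB)^{T/(U-T)}=(UB)^h=W^{1+o(1)}\;.
\end{equation*}
The length of $\Phi$, meaning the sum of the moduli of its coefficients, is then at most $W^{2+o(1)}$.

Define $\Phi_j=\mathcal D^j\Phi$, where
\begin{equation*}
\mathcal D=t\,\partial_t+Z\,\partial_Y+\left[(t-s)Z-ntY\right]\partial_Z\;.
\end{equation*}
For every solution of (\ref{SYS}) one has $\vartheta^j[\Phi(t,Y,Z)]=\Phi_j(t,Y,Z)$. Each $\Phi_j$ has integer coefficients, is homogeneous of degree $h$ in $(Y,Z)$, and has degree at most $D-1+j$ in $t$. For $j\le D+h^2$, each application of $\mathcal D$ multiplies the length by $O(n)$. In this range the length of $\Phi_j$ is thus at most $W^{3+o(1)}$.

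\emph{Step 2: a nonvanishing determinant.} First, $R\not\equiv0$. Indeed, write $\Phi=\sum_rp_r(t)Y^rZ^{h-r}$, and let $r$ be the least index with $p_r\not\equiv0$. Suppose $R\equiv0$, divide by $y^r$, and evaluate at the $n$ roots of $y$. These are positive and simple, so $z\neq0$ there, and $p_r$ has $n$ roots. This contradicts $\deg p_r<D\le n$.

Let $\Delta(t)$ be the determinant of the coefficients of the $h+1$ forms $\Phi_0,\dots,\Phi_h$ in the basis $Y^rZ^{h-r}$. We claim that $\Delta\not\equiv0$.

Let $(y_2,z_2)$ be a solution of (\ref{SYS}) independent of $(y,z)$, and let $\mathcal M$ denote analytic continuation once around $0$. The Wronskian of $y$ and $y_2$ is a multiple of $e^tt^{-s-1}$, hence single valued. It follows that $\mathcal My_2=y_2+cy$ for some constant $c$. If $c$ were zero, $y_2$ would be a Laurent series $\sum_jb_jt^j$ with
\begin{equation*}
(j+1)(j+1+s)\,b_{j+1}=(j-n)\,b_j\;.
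\end{equation*}
Taking $j=-1,-2,\dots$ gives $b_j=0$ for all $j<0$, and then $y_2$ is a multiple of $y$. Therefore $c\ne0$.

Now expand in a constant $u$:
\begin{equation*}
\Phi(t,\,y_2+uy,\,z_2+uz)=\sum_{l=0}^hu^lR_l(t)\;,\qquad R_h=R\;.
\end{equation*}
If $\Delta\equiv0$, the $\Phi_j$ with $j\le h$ are linearly dependent over $\mathbb C(t)$. All the $R_l$ are then annihilated by one nonzero differential operator of order at most $h$, so they are linearly dependent over $\mathbb C$. Continuation around $0$ replaces $u$ by $u+c$. Hence $\mathcal M-1$ kills $R_h$ and, for $l<h$, sends $R_l$ to $(l+1)cR_{l+1}$ plus terms of higher index. Apply $(\mathcal M-1)^{h-l}$ to a linear relation whose lowest index is $l$. The result is $R\equiv0$, which has been excluded. This proves the claim.

\emph{Step 3: a nonzero algebraic number.} By Cramer's rule, for every solution of (\ref{SYS}), both $\Delta Y^h$ and $\Delta Z^h$ are linear combinations, with polynomial coefficients, of the functions $\vartheta^j[\Phi(t,Y,Z)]$, $0\le j\le h$. Take the solution $(y,z)$. Since $y(0)\ne0$ and $\vartheta$ does not lower the order at $0$, we find $\mathrm{ord}_0\Delta\ge T$. As $\deg\Delta\le(h+1)(D-1)+h(h+1)/2$, this implies
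\begin{equation}
\mathrm{ord}_x\Delta\le D+h^2-h\;.\label{ORD}
\end{equation}
Take next the solution near $t=x$ with $Y(x)=0$, $Z(x)=1$. If $\Phi_j(x,0,1)$ vanished for all $j\le D+h^2$, then $\Phi(t,Y,Z)$ would vanish at $x$ to order greater than $D+h^2$. The expression for $\Delta Z^h$ would then contradict (\ref{ORD}). So there is $j\le D+h^2$ with
\begin{equation*}
\gamma=\Phi_j(x,0,1)\ne0\;.
\end{equation*}
The number $\gamma$ is an integer polynomial in $x$ of degree $O(D)$ and length at most $W^{3+o(1)}$. It has a denominator of size $e^{O(D)}$, and its conjugates are at most $W^{3+o(1)}$ in modulus. Taking the norm from $\mathbb Q(x)$ to $\mathbb Q$ gives
\begin{equation}
|\gamma|\ge W^{-3(d-1)-o(1)}\;.\label{GAMMA}
\end{equation}

\emph{Step 4: comparison.} On $|t|=\varrho$ we have $|R|\le W^{2+o(1)}\varrho^DM^{sh}e^{2T}\le W^{3+o(1)}$. By the Schwarz lemma, for $|t|\le ex$,
\begin{equation*}
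|R(t)|\le W^{3+o(1)}(ex/\varrho)^T=W^{3-h+2/h+o(1)}\;.
\end{equation*}
Apply Cauchy's inequality to $\tau\mapsto R(xe^\tau)$ on $|\tau|=1$. Since $j!\le W^{1+o(1)}$ and $h=3d+2\ge5$,
\begin{equation}
|\vartheta^jR(x)|\le W^{4-h+2/h+o(1)}\le W^{-3(d-1)-3/5+o(1)}\;.\label{SMALL}
\end{equation}
On the other hand, by (\ref{GROWTH}) and the bound on the length of $\Phi_j$,
\begin{equation}
\vartheta^jR(x)=\gamma\,z(x)^h+y(x)\,\Gamma\;,\qquad|\Gamma|\le W^{3+o(1)}\;.\label{SPLIT}
\end{equation}
We may assume $|y(x)|<1/n$. Then (\ref{FEJER}) forces $\cos\phi(n)=o(1)$. Now $z(x)=-xL_{n-1}^{(s+1)}(x)$, and raising $s$ by one shifts the phase by $\pi/2$. Hence (\ref{FEJER}) also gives $|z(x)|\ge1$ for large $n$. Eqs.\ (\ref{GAMMA})--(\ref{SPLIT}) now yield $|y(x)|\ge W^{-3d-o(1)}$, which proves the theorem.
\end{proof}

\subsection{The spacing of the small values}

Up to level $N$ the cosine in (\ref{FEJER}) changes sign about $\sqrt N$ times. Theorem \ref{LOWER} cannot be used at each sign change, because the total loss would exceed $N$. We show that it is needed only $O(\log N)$ times. The three-point argument below is the one used by Jarn\'\i k for lattice points on convex curves \cite{JARNIK}.

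\begin{lemma}\label{SPARSE}
Under hypothesis (a) of Theorem \ref{MAIN} there is $K\ge1$ such that the number of $n\in[N,2N]$ with $|v_n|<n^{-K}$ is bounded independently of $N$. Under hypothesis (b) there is $c>0$ such that $|v_n|\ge cn^{-1/2}$ for all large $n$.
\end{lemma}

\begin{proof}
By (\ref{PHASE}), the argument of the cosine is within $O(|v_n|+n^{-J-1})$ of an odd multiple of $\pi/2$. Therefore
\begin{equation*}
\frac4\pi\Big(2\eta\sqrt n+\sum_{j=0}^J\theta_jn^{-j-1/2}\Big)
\end{equation*}
is within $O(|v_n|+n^{-J-1})$ of an integer. Squaring, we obtain
\begin{equation}
\mathrm{dist}\left(G_J(n),\mathbb Z\right)=O\!\left(n^{1/2}|v_n|+n^{-J-1/2}\right),\quad G_J(t)=\frac t\alpha+\sum_{j=0}^Jg_jt^{-j}\;.\label{CURVE}
\end{equation}
The $g_j$ do not depend on $J$, and
\begin{equation*}
g_0=\frac1\alpha\left(\frac{s+1}2-\frac x{12}+\frac{4s^2-1}{16x}\right).
\end{equation*}

Under (b), $x$ is transcendental, so $g_0$ is irrational. The numbers $n/\alpha$ take finitely many rational values modulo $1$. Thus $G_0(n)$ stays away from the integers, and (\ref{CURVE}) with $J=0$ proves the assertion.

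Under (a), suppose first that $g_j\neq0$ for some $j\ge1$, and take the least such $j$. Put $K=j+3$ and $G=G_{j+2}$, so that $|G''(t)|\asymp t^{-j-2}$ for large $t$. Let $n_1<n_2<n_3$ be levels in $[N,2N]$ with $|v_n|<n^{-K}$. By (\ref{CURVE}) there are integers $u_l=G(n_l)+O(N^{-j-5/2})$. Put $V=(n_2-n_1)(n_3-n_2)(n_3-n_1)$, and note that $V\ge n_3-n_1$. The mean value theorem for divided differences gives
\begin{equation*}
\det\begin{pmatrix}1&n_1&u_1\\1&n_2&u_2\\1&n_3&u_3\end{pmatrix}=V\left[\tfrac12G''(\tau)+O(N^{-j-5/2})\right]
\end{equation*}
for some $\tau\in[N,2N]$. For large $N$ this integer is nonzero, and it is $O((n_3-n_1)^3N^{-3})$. Hence $n_3-n_1\ge cN$ for a constant $c>0$, which bounds the number of such levels.

Suppose finally that $g_j=0$ for all $j\ge1$. By Mahler's transcendence measure for $\pi$ \cite{MAHLER}, there is $\sigma$ with the following property: every nonzero integer polynomial of degree at most $2d$, with coefficients bounded by $H\ge2$, has modulus at least $H^{-\sigma}$ at $\pi$. Let $q$ be the minimal polynomial of $64x$ over $\mathbb Z$. For an integer $1\le b\le N$, let $u$ be the integer nearest to $b/\alpha$, and put $\epsilon=|b/\alpha-u|$. Then $b^dq(\pi^2u/b)$ is the value at $\pi$ of such a polynomial, with $H=O(N^d)$. This value is $O(N^d\epsilon)$, because $\pi^2u/b=64x+O(\epsilon)$. Thus $\epsilon\ge cN^{-d(\sigma+1)}$.

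Choose an integer $J>d(\sigma+1)$ and put $K=J+1$. By (\ref{CURVE}), two levels in $[N,2N]$ with $|v_n|<n^{-K}$ and difference $b$ would give $\epsilon=O(N^{-J-1/2})$. For large $N$ there is therefore at most one such level.
\end{proof}

\subsection{The Fock coefficients}

The remaining values of $|v_n|$ have geometric mean $1/2$, whatever the value of $s$.

\begin{lemma}\label{MEAN}
Let $K\ge1$ and $\tilde v_n=\max(|v_n|,n^{-K})$. For every residue $\ell$ modulo $k$,
\begin{equation*}
\sum_{1\le n<N,\ n\equiv\ell}\log(2\tilde v_n)=O(\sqrt N\log N)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $I_m$ be the interval on which $(m-\frac12)\pi\le\phi(t)<(m+\frac12)\pi$, with $m$ large. Its length is of order $m$, and $t\asymp m^2$ on it. At distance $\rho$ from its nearer endpoint, $|\cos\phi(t)|\asymp\rho/m$. The error in (\ref{FEJER}) is $O(1/m)$. Hence there is $\rho_0\ge1$, independent of $m$, such that
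\begin{equation*}
\log(2\tilde v_n)=\log|2\cos\phi(n)|+O(1/\rho)\qquad\text{for }\rho\ge\rho_0\;.
\end{equation*}
These errors add up to $O(\log m)$. There are $O(1)$ other levels in $I_m$, each contributing $O(\log m)$.

The function $\log|2\cos\phi(t)|$ is monotone on each side of its maximum. It is $O(\log m)$ for $\rho\ge\rho_0$, and its integral over $\rho<\rho_0$ is also $O(\log m)$. The sum over $I_m$ therefore equals
\begin{equation*}
\frac1k\int_{I_m}\log|2\cos\phi(t)|\,\mathrm dt+O(\log m)\;.
\end{equation*}
This integral is zero. Indeed, $\mathrm dt/\mathrm d\phi$ is an affine function of $\phi$, while $\log|2\cos\phi|$ is symmetric about $m\pi$ and has zero mean over a period. There are $O(\sqrt N)$ complete intervals below $N$. The last, incomplete one contains $O(\sqrt N)$ terms, each of size $O(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Zeros and poles are finite in number, by Theorem \ref{LOWER} in case (a) and by Lemma \ref{SPARSE} in case (b). On an open block, (\ref{PROD}) gives
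\begin{equation*}
\log\left|\frac{c_n}{c_\mu}\right|=\frac{n-\mu}k\log|\zeta|+\sum_{\mu\le m<n,\ m\equiv\mu}\left(\log|2v_m^{(0)}|-\log|2v_m^{(k)}|\right).
\end{equation*}
For $s=0$ and $s=k$, choose $K$ as in Lemma \ref{SPARSE}, with $K=1$ in case (b). If $|v_m|$ is replaced by $\tilde v_m$ for $m\geq1$, the sum becomes $O(\sqrt n\log n)$ by Lemma \ref{MEAN}.

In case (b) the replacement changes finitely many terms. In case (a) it changes $O(1)$ terms in each interval $[2^j,2^{j+1}]$, and by Theorem \ref{LOWER} each change is $O(j\,2^{j(1-\delta)})$. Summing over $2^j\le n$ gives $O(n^{1-\delta}\log n)$. This proves (\ref{LAW}). The coefficients therefore decay exponentially if $|\zeta|<1$ and grow exponentially if $|\zeta|>1$.
\end{proof}

\section{The singularities}

We now take $k=1$, except in the last subsection. Schur proved that $L_n^{(0)}$ and $L_n^{(1)}$ are irreducible over $\mathbb Q$ for all $n\ge1$ \cite{SCHUR1,SCHUR2}. No two of these polynomials are proportional, so no two have a common root. A singular value of $\eta$ thus produces exactly one zero or exactly one pole, and the two cases of \cite{RRG} are exhaustive.

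\subsection{Effect of a single zero}

If $L_{\nu-1}^{(0)}(x)=0$, there is a single block and it contains a zero. The truncated state of \cite{RRG}, supported on the levels $0,\dots,\nu-1$, is the only dark state for every ratio $E_0/E_1$.

\subsection{Effect of a single pole}

If $L_{\mu-1}^{(1)}(x)=0$, the block $\{0,\dots,\mu-1\}$ carries no state, and the block starting at $\mu$ is open. The squared norm of its solution with $c_\mu=1$ is the series considered in \cite{RRG},
\begin{equation}
S_\mu=\sum_{j=0}^\infty|\xi|^{2j}\,\frac{\mu!}{(\mu+j)!}\prod_{l=0}^{j-1}[f(\mu+l)]^{-2}\;.
\end{equation}
Theorem \ref{MAIN} applies with $d=\mu-1$. At every pole,
\begin{equation}
S_\mu<\infty\quad\text{if }|\xi|<1/\eta\;,\qquad S_\mu=\infty\quad\text{if }|\xi|>1/\eta\;.
\end{equation}

This replaces the alternative proposed in \cite{RRG}. At a pole $\alpha$ is always transcendental, and convergence is decided by the laser amplitudes. The condition $|\xi|<1$ suggested there is not sufficient in general. For instance, at the pole $\eta^2=2$ the series $S_2$ diverges for $1/\sqrt2<|\xi|<1$. Rational values of $\alpha$ occur only away from the poles, and by case (b) of the theorem they do not reduce the radius.

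The coherence and minimum-uncertainty properties also follow. Let $|\xi|<1/\eta$, and let $|\psi\rangle$ be the normalized state. Since $f(\mu-1)=0$, the equation $A|\psi\rangle=\xi|\psi\rangle$ holds exactly. The matrix elements $w_n^{(1)}/(\eta w_n^{(0)})$ of $A$ are unbounded, but Theorem \ref{LOWER} shows that they grow at most like $e^{o(n)}$. As $c_n$ decays exponentially, every polynomial in $A$, $A^\dagger$ and $\hat n$ is defined on $|\psi\rangle$. For the quadratures $Q=(A^\dagger+A)/\sqrt2$ and $P=i(A^\dagger-A)/\sqrt2$ one then has
\begin{equation}
(\Delta Q)^2=(\Delta P)^2=\tfrac12\left\|(A^\dagger-\bar\xi)|\psi\rangle\right\|^2=\tfrac12\langle\psi|[A,A^\dagger]|\psi\rangle<\infty\;.
\end{equation}
The uncertainty relation is thus saturated, with finite variances.

\subsection{The neighbourhood of a pole}

Theorem \ref{MAIN} does not extend to all $\eta$. The reason is a standard small-denominator phenomenon, familiar from the power series of Hardy and Littlewood \cite{HL}. Put $\Pi_N(x)=\prod_{n<N}w_n^{(0)}/w_n^{(1)}$. By Schur's theorem, $|\Pi_N(x)|\to\infty$ as $x$ approaches a root of $L_{N-1}^{(1)}$. Such roots, with $N\ge N_0$, are dense in $(0,\infty)$, since (\ref{FEJER}) is locally uniform in $x$.

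For each $N_0$, the set of $x$ such that $N^N<|\Pi_N(x)|<\infty$ for some $N\ge N_0$ is therefore open and dense. By Baire's theorem, the nonsingular points common to all these sets are dense. At such a point $c_N=c_0\zeta^N\Pi_N$ is unbounded for every $\zeta\neq0$ and $c_0\ne0$, so there is no dark state. In particular, the disc of \cite{MANKO} is not valid for all regular $\eta$, and the result at the poles cannot be obtained by continuity.

\subsection{A two-boson example}

Take $k=2$ and $\eta=1$. The identities
\begin{equation*}
xL_n^{(2)}=(1+x)L_n^{(1)}-(n+1)L_n^{(0)}\;,\qquad(n+1)L_{n+1}^{(0)}=(n+1)L_n^{(0)}-xL_n^{(1)}\;,
\end{equation*}
together with the three-term recurrence, give $L_n^{(2)}(1)=-(n+2)L_{n+2}^{(0)}(1)$. By Schur's theorem the only zero is $n=1$, and there are no poles. The odd block carries the Fock state $|1\rangle$. On the even block the product (\ref{PROD}) telescopes:
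\begin{equation}
c_{2j}=c_0\left(-\frac\zeta2\right)^j\binom{2j}{j}^{1/2}\frac1{L_{2j}^{(0)}(1)}\;.
\end{equation}
The radius of convergence in $\zeta$ is exactly $\liminf_j|L_{2j}^{(0)}(1)|^{1/j}$. A subexponential bound such as Theorem \ref{LOWER} is therefore unavoidable in any proof of Theorem \ref{MAIN}.

\section{Concluding remarks}

Within the rotating wave approximation, the dark space of the two-laser ion trap has been determined for every sideband order and every algebraic $\eta^2$, when $|E_0|\ne|E_1|$. In particular:
\begin{itemize}
\item if $|E_0|<|E_1|$, every formal solution is a state, and its Fock coefficients either terminate or decay at the rate (\ref{LAW});
\item if $|E_0|>|E_1|$, the only dark states are finite superpositions of Fock states, produced by zeros of the carrier coupling;
\item at every single-boson pole the NLCS exists for $|\xi|<1/\eta$, where it is an exact eigenstate of $A$ and a minimum-uncertainty state.
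\end{itemize}

The boundary case $|E_0|=|E_1|$ is not decided here, because it depends on the remainder in (\ref{LAW}). We have not tried to optimize the exponent $\delta$. For transcendental $\eta^2$ the outcome depends on the arithmetic of $\eta$, as case (b) and Section 5.3 show.

\end{document}
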